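# Isotropic first integrals: a reduction of the Grillo–Padrón theorem to Liouville's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grillo and Padrón proved that a Hamiltonian system on a Poisson manifold with known symplectic leaves is integrable by quadratures if it has weakly isotropic first integrals of constant rank on each leaf. The integrals need not be closed under the Poisson bracket. We give a short proof. If one fixes the values of suitably chosen integrals, one obtains a symplectic submanifold on which the remaining integrals commute, and Liouville's classical theorem applies. The proof also shows that, for isotropic integrals, the leaves need not be known.

## 1. The theorem and its earlier proofs

All objects are smooth. Let $(M,\Xi)$ be a Poisson manifold, not necessarily of constant rank. Write $X_f=\Xi^\sharp(df)$ and $\{g,f\}=X_fg$. For a submersion $F:M\to\Lambda$ with local components $f_1,\dots,f_l$, put

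$$K=\ker dF,\qquad K^\perp=\Xi^\sharp(K^0)=\operatorname{span}\{X_{f_1},\dots,X_{f_l}\}.$$

Following [GP], call $F$ *isotropic* if $K\subset K^\perp$, and *weakly isotropic* if $K\cap\operatorname{Im}\Xi^\sharp\subset K^\perp$.

We use the same local notion of solvability as [GP, G, GMP]. A vector field is *integrable by quadratures* if its trajectory through each point can be obtained, near that point, by finitely many of the following operations on known functions: arithmetic, linear algebra, differentiation, integration, and use of the inverse or implicit function theorem. A submanifold is *known* if local parametrizations or regular local equations for it are given.

**Theorem.** *Let $H\in C^\infty(M)$, and let $F:M\to\Lambda$ be a submersion with $dF(X_H)=0$.*

*(a) Suppose that $F$ is weakly isotropic, that $K\cap TS$ has constant rank along each symplectic leaf $S$, and that the leaves are known. Then $X_H$ is integrable by quadratures.*

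*(b) If $F$ is isotropic, then $X_H$ is integrable by quadratures, whether or not the leaves are known.*

Part (a) is the main theorem of Grillo and Padrón [GP, §5.3]. It contains their symplectic theorem [GP, §5.1]. They also state it for complete solutions of a Hamilton–Jacobi equation, and we derive that form in Section 4. They prove (b) under the additional assumption that the leaves are known.

### Earlier work

Liouville [L] proved integrability by quadratures for $k$ independent commuting integrals on a symplectic manifold of dimension $2k$. The noncommutative theorem of Mishchenko and Fomenko [MF], surveyed in [J], requires isotropy together with *closure*: each $\{f_a,f_b\}$ must be a function of $F$. The contribution of [GP] was to remove closure. I know three treatments of this result.

1. The original proof [GP] converts $F$ into a complete solution $\Sigma$ of an extended Hamilton–Jacobi equation. It takes a primitive $\theta$ of the symplectic form, and then a family of characteristic functions $W$. From $\Sigma^*\theta-dW$ it builds a map into $T^*\Lambda$, proves that this map is an immersion, and proves that it linearizes the motion. The Poisson case is then obtained by restriction to the leaves.

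2. Grillo [G] gives two proofs in $\mathbb R^{2n}$. The first adjoins Poisson brackets to $F$ until closure holds and then applies the noncommutative theorem. It works only on an open dense set. The second is the Hamilton–Jacobi proof in coordinates.

3. Grillo, Marrero and Padrón [GMP, §2.3] condense the Hamilton–Jacobi proof in the symplectic case and extend it to certain non-Hamiltonian fields. This is the shortest earlier proof I know. It still uses $\Sigma$, $\theta$ and $W$, and it quotes the immersion property from [GP].

### What is new

The proof below shows that a system as in (a) is locally a family of ordinary Liouville integrable systems, whose commuting integrals are some of the given $f_a$. The reduction consists of choosing a complement in one vector space. It uses no Hamilton–Jacobi equation, primitive of the symplectic form, generating function, immersion lemma or additional integrals, and it works at every point. To my knowledge this proof is new, as is the removal of the hypothesis on the leaves in (b).

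The ingredients are classical. Cutting out a symplectic submanifold by functions with an invertible bracket matrix is Dirac's construction for second-class constraints [D]. For momentum maps the same idea gives the symplectic cross-sections of Guillemin and Sternberg [GS]. Step 3 below is the standard proof of Liouville's theorem, included to make the argument self-contained. A different passage from noncommutative to commutative integrability is due to Bolsinov and Jovanović [BJ]; it assumes closure and constructs new integrals.

### Standard facts used

Each point of $M$ lies on a symplectic leaf $(S,\omega)$. Along it, $TS=\operatorname{Im}\Xi^\sharp$, and $\omega(X_f,v)=df(v)$ for $v\in TS$.

On any symplectic manifold, $[X_f,X_g]=-X_{\{f,g\}}$. The symplectic orthogonal $V^\omega$ of a subspace $V$ has complementary dimension and satisfies $(V^\omega)^\omega=V$. Hence, for any functions $h_a$ on a symplectic manifold,

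$$\operatorname{span}\{X_{h_a}\}=\Big(\bigcap_a\ker dh_a\Big)^{\omega}.\tag{1}$$

## 2. Proof of (a)

Fix $m\in M$ and let $(S,\omega)$ be the leaf through $m$. We shrink neighbourhoods of $m$ in $S$ without comment. Put $D=K\cap TS$ and let $k$ be its rank. By (1), $K^\perp=D^\omega$. The hypotheses therefore say that

$$X_H\in D\subset D^\omega\qquad\text{at every point of }S.$$

**Step 1. Fix the values of some integrals.** The vectors $X_{f_a}(m)$ span $D_m^\omega$. So we can choose $g_1,\dots,g_s$ among the $f_a$ such that the vectors $X_{g_\mu}(m)$ form a basis of a complement $E$ of $D_m$:

$$D_m^\omega=D_m\oplus E,\qquad s=\dim S-2k.$$

A vector in $E\cap E^\omega$ is orthogonal to both $D_m$ and $E$. It therefore lies in $(D_m^\omega)^\omega=D_m$, and so it is zero. Thus $E$ and $E^\omega$ are symplectic subspaces. Set

$$N=\{p\in S:\ g_\mu(p)=g_\mu(m)\text{ for all }\mu\}.$$

The $dg_\mu$ are independent on $T_mS$, with common kernel $E^\omega$. So, near $m$, the set $N$ is a symplectic submanifold of $S$ of dimension $2k$.

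**Step 2. On $N$ the system is Liouville integrable.** Each $dg_\mu$ vanishes on $D$, so $D\subset TN$ along $N$. Since $D$ is isotropic of rank $k=\frac12\dim N$, it is its own orthogonal in $TN$.

Let $Y_a$ be the Hamiltonian vector field of $f_a|_N$ on the symplectic manifold $N$. The common kernel of the $df_a$ in $TN$ is $D$. By (1), applied on $N$, the $Y_a$ therefore span $D$. In particular $Y_af_b=0$ for all $a,b$.

The field $X_H$ is tangent to $N$, so it restricts to the Hamiltonian field of $H|_N$. Also $X_Hf_a=0$. Thus $H,f_1,\dots,f_l$ are in involution on $N$, and

$$[Y_a,Y_b]=0,\qquad [Y_a,X_H]=0.\tag{2}$$

Renumber the $f_a$ so that $Y_1,\dots,Y_k$ are a basis of $D$ on $N$ near $m$. Then $f_1,\dots,f_k$ are $k$ independent commuting integrals on the $2k$-dimensional symplectic manifold $N$. This is the hypothesis of Liouville's theorem.

**Step 3. Liouville's argument.** Let $L\subset N$ be the level set of $f_1,\dots,f_k$ through $m$. It has dimension $k$ and $D$ is tangent to it, so $TL=D|_L$. It is cut out of the known leaf $S$ by $s+k$ independent known functions. The implicit function theorem gives coordinates $x$ on $L$, ranging over a ball centred at $x(m)=0$.

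Let $\alpha_1,\dots,\alpha_k$ be the one-forms on $L$ dual to $Y_1,\dots,Y_k$. They are found by inverting a matrix. They are closed, because by (2), for $a,b\le k$,

$$d\alpha_i(Y_a,Y_b)=Y_a(\delta_{ib})-Y_b(\delta_{ia})-\alpha_i([Y_a,Y_b])=0.$$

Hence the $k$ quadratures $\varphi_i(x)=\int_{[0,x]}\alpha_i$ satisfy $d\varphi_i=\alpha_i$. They are coordinates on $L$ near $m$, and in them $Y_i=\partial/\partial\varphi_i$.

The field $X_H$ is tangent to $L$ and commutes with every $\partial/\partial\varphi_i$. So its components in these coordinates are constant. The trajectory through $m$ is

$$\gamma(t)=\varphi^{-1}(tc),\qquad c_i=\alpha_i\big(X_H(m)\big).\tag{3}$$

This proves (a). ∎

## 3. Proof of (b)

If $F$ is isotropic, then $K\subset K^\perp\subset\operatorname{Im}\Xi^\sharp$. So $D=K$, which has constant rank because $F$ is a submersion. The leaf $S$ exists whether or not we know it, and so formula (3) holds. It remains to compute $L$ and the fields $Y_a$ without using $S$.

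The manifold $L$ is connected and $TL=K|_L$. It is therefore an open subset of the fibre $F^{-1}(F(m))$. The implicit function theorem, applied to $F$, gives coordinates on it.

Choosing the $g_\mu$ is linear algebra in $T_mM$. Since $E$ is symplectic, the matrix $(\{g_\nu,g_\mu\})$ is invertible near $m$. Along $N$ we have Dirac's formula

$$Y_a=X_{f_a}-\sum_\mu b_{a\mu}X_{g_\mu},\qquad\text{where}\quad\sum_\mu\{g_\nu,g_\mu\}\,b_{a\mu}=\{g_\nu,f_a\}\ \text{ for all }\nu.\tag{4}$$

Indeed, the field on the right is tangent to $S$ and annihilates every $g_\nu$, so it is tangent to $N$. Its $\omega$-product with any $v\in TN$ is $df_a(v)$, because $dg_\mu(v)=0$. These two properties characterize $Y_a$.

Formula (4) involves only $\Xi$ and $F$. Hence (3) can be computed from $\Xi$, $F$ and $H$ alone. ∎

## 4. The Hamilton–Jacobi form of the theorem

Let $\Pi:M\to B$ be a surjective submersion. In [GP], a *complete solution* for $X_H$ is a surjective local diffeomorphism $\Sigma:B\times\Lambda\to M$ such that each $\sigma_\lambda=\Sigma(\cdot,\lambda)$ is a section of $\Pi$ satisfying

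$$(\sigma_\lambda)_*\circ\Pi_*\circ X_H\circ\sigma_\lambda=X_H\circ\sigma_\lambda.\tag{5}$$

It is called isotropic, or weakly isotropic, if the spaces $\operatorname{Im}(\sigma_\lambda)_*$ satisfy the corresponding condition stated for $K$ in Section 1. Each local inverse of $\Sigma$ defines a local submersion $F=\mathrm{pr}_\Lambda\circ\Sigma^{-1}$.

**Corollary.** *Let $\Sigma$ be a complete solution. Then $X_H$ is integrable by quadratures in each of the following cases.*

- *$\Sigma$ is weakly isotropic, the leaves are known, and the maps $F$ have locally constant rank on each leaf.*
- *$\Sigma$ is isotropic.*

*Proof.* Near any $m\in M$, obtain such an $F$ by the inverse function theorem. Then $\ker dF=\operatorname{Im}(\sigma_\lambda)_*$ at corresponding points. So $F$ is (weakly) isotropic when $\Sigma$ is, and (5) gives $dF(X_H)=0$. Apply the Theorem near $m$. ∎

This contains the integrability theorems for complete solutions in [GP, §5]. The further conditions imposed there on $\ker\Pi_*\cap TS$ are not needed.

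## 5. Remarks

**Nearby initial points.** Invertibility of $(\{g_\nu,g_\mu\})$ and independence of the fields $Y_1,\dots,Y_k$ given by (4) are open conditions. The same choices therefore serve for all initial points near $m$ in $S$, with the values of the integrals as parameters. A compact arc of a trajectory is covered by finitely many such neighbourhoods.

**The example of [GP, §5.2].** On $T^*\mathbb R^4$ take $H=f_1f_2$, where

$$f_1=q_2-p_2,\quad f_2=q_4-p_4,\quad f_3=p_1q_3+p_3,\quad f_4=q_1,\quad f_5=p_1.$$

Closure fails, since $\{f_4,f_3\}=q_3$ is not constant on the fibres. Fix the values of $q_1$ and $p_1$. On the resulting $N\cong T^*\mathbb R^3$, the functions $f_1,f_2,f_3$ depend on different canonical pairs, so they commute.

**Knowledge of the leaves cannot be dropped from (a).** Let $Z$ be any nowhere vanishing vector field on a manifold $P$. On $P\times\mathbb R$, with last coordinate $z$, define

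$$\{f,g\}=(Zf)\,\partial_zg-(\partial_zf)\,Zg.$$

This is a Poisson bracket because $[Z,\partial_z]=0$. For $H=F=z$ we get $X_H=Z$ and $K\cap\operatorname{Im}\Xi^\sharp=\mathbb RZ=K^\perp$. Every other hypothesis of (a) holds. Without the assumption on the leaves, (a) would therefore integrate every ordinary differential equation by quadratures.

**The extension in [GMP].** There $M$ is symplectic, $F$ is isotropic, and $X_H$ is replaced by a vector field $X$ with $dF(X)=0$ and $\mathcal L_X(i_X\omega)=0$. Our construction of $N$, $Y_i$ and $\varphi$ does not involve $H$. On $N$ write $X=\sum_{i\le k}c_iY_i$, so that $(i_X\omega)|_N=\sum_i c_i\,df_i$. Applying $\mathcal L_X$ gives $\sum_i(Xc_i)\,df_i=0$ on $N$. Hence the $c_i$ are constant along each trajectory, and (3) holds for $X$ as well.

## References

[BJ] A. V. Bolsinov and B. Jovanović, *Noncommutative integrability, moment map and geodesic flows*, Ann. Global Anal. Geom. 23 (2003), 305–322; arXiv:math-ph/0109031.

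[D] P. A. M. Dirac, *Generalized Hamiltonian dynamics*, Canad. J. Math. 2 (1950), 129–148.

[G] S. Grillo, *Non-commutative integrability, exact solvability and the Hamilton–Jacobi theory*, arXiv:1804.10958.

[GMP] S. Grillo, J. C. Marrero and E. Padrón, *Extended Hamilton–Jacobi theory, symmetries and integrability by quadratures*, Mathematics 9 (2021), 1357; arXiv:2105.02130.

[GP] S. Grillo and E. Padrón, *A Hamilton–Jacobi theory for general dynamical systems and integrability by quadratures in symplectic and Poisson manifolds*, J. Geom. Phys. 110 (2016), 101–129; arXiv:1512.03121. Section numbers refer to the arXiv text.

[GS] V. Guillemin and S. Sternberg, *Symplectic Techniques in Physics*, Cambridge University Press, 1984.

[J] B. Jovanović, *Symmetries and integrability*, Publ. Inst. Math. (Beograd) 84(98) (2008), 1–36; arXiv:0812.4398.

[L] J. Liouville, *Note sur l'intégration des équations différentielles de la Dynamique*, J. Math. Pures Appl. 20 (1855), 137–138.

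[MF] A. S. Mishchenko and A. T. Fomenko, *Generalized Liouville method of integration of Hamiltonian systems*, Funct. Anal. Appl. 12 (1978), 113–121.
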